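# Small weight sets for the Davenport constant: beyond the counting and pigeonhole bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(p,k)$ be the least size of a weight set $A$ for which the weighted Davenport constant $D_A(\mathbb F_p)$ is at most $k$. We prove, for every prime $p$ and every $k\ge3$, that
$$\bigl(\max\{\tfrac32,ck\}\,p\bigr)^{1/k}-1\ \le\ f(p,k)\ \le\ \Bigl(2+\frac1{k-1}\Bigr)^{1-1/k}p^{1/k},$$
where $c>0$ is absolute. The lower bound disproves, for every fixed $k\ge3$, the conjecture of Balachandran and Mazumdar that $f(p,k)=(1+o(1))p^{1/k}$. When $(\log p)^\varepsilon\le k\le\log p/(5\log\log p)$, we show that $f(p,k)/p^{1/k}-1$ has order exactly $(\log k)/k$.

## 1. Introduction

Let $G$ be a finite abelian group and let $\emptyset\ne A\subseteq\{1,\dots,\exp G-1\}$. The weighted Davenport constant $D_A(G)$ is the least $k$ such that every $x\in G^k$ satisfies $\sum_i v_ix_i=0$ for some nonzero $v\in(A\cup\{0\})^k$. Balachandran and Mazumdar [2] introduced
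$$f_G(k)=\min\{|A|:D_A(G)\le k\}\qquad(k\ge2).$$
We write $f(p,k)$ when $G=\mathbb F_p$. Logarithms are natural.

### Previous results

The main theorem of [2] states that, for $p\ge p_0(k)$,
$$p^{1/k}-1\le f(p,k)\le C(k)(p\log p)^{1/k}.$$
In their concluding remarks the authors conjecture that
$$f(p,k)\le(1+o(1))p^{1/k}\qquad(p\to\infty).\tag{1}$$
The sequel [3] proves $f(p,k)\le4^{k^2}p^{1/k}$ for large $p$, and asks whether $4^{k^2}$ can be replaced by an absolute constant.

In fact, the pigeonhole formula $D_{\{\pm1,\dots,\pm r\}}(\mathbb Z_n)=\lfloor\log_{r+1}n\rfloor+1$, recorded in [2, §2], already implies
$$f(p,k)\le2p^{1/k},$$
although this consequence is not drawn there. We regard this as the upper bound to beat. For $k\ge3$ we know of no earlier improvement on the leading constant $1$ in the lower bound.

The case $k=2$ is the problem of difference bases in the cyclic group $\mathbb F_p^*$. Better constants are known there [4], and we claim nothing new in that case.

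### New results

Put
$$\gamma_k=\Bigl(2+\frac1{k-1}\Bigr)^{1-1/k}.$$
Then $\gamma_k^k=2^{k-1}\bigl(1+\frac1{2(k-1)}\bigr)^{k-1}<2^{k-1}\sqrt e$, so $\gamma_k<2$ for all $k\ge2$.

**Theorem 1.** There is an absolute constant $c>0$ such that, for every prime $p$ and every $k\ge3$:

- **(a)** $(f(p,k)+1)^k\ge ckp$;
- **(b)** $(f(p,k)+1)^k>\frac32(p+1)$;
- **(c)** $f(p,k)\le\gamma_kp^{1/k}$.

No relation between $p$ and $k$ is assumed. Part (b) shows that (1) is false for every $k\ge3$. Part (a) shows that the counting bound $(f(p,k)+1)^k\ge p$ is off by a factor that grows at least linearly in $k$. For example, for large $p$,
$$1.144\,p^{1/3}<f(p,3)<1.843\,p^{1/3},\qquad 1.106\,p^{1/4}<f(p,4)<1.888\,p^{1/4}.$$

When $k$ grows with $p$, part (a) gives the correct order of the second term.

**Theorem 2.** Fix $0<\varepsilon<1$. As $p\to\infty$, uniformly for $(\log p)^\varepsilon\le k\le\log p/(5\log\log p)$,
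$$(1-o(1))\frac{\log k}k\ \le\ \frac{f(p,k)}{p^{1/k}}-1\ \le\ \Bigl(1+\frac1\varepsilon+o(1)\Bigr)\frac{\log k}k.$$
Moreover, $\inf_p\,(f(p,k)+1)^k/p=O(k^2\log k)$ as $k\to\infty$. Thus the factor $ck$ in Theorem 1(a) cannot be replaced by one of larger order than $k^2\log k$.

### Methods and credit

Part (c) applies the pigeonhole principle to a chain of cubes instead of one cube. Part (b) uses Blokhuis's theorem on blocking sets [5].

Part (a) is the main result. Its proof uses inclusion–exclusion restricted to linearly independent sets. This idea comes from Schmidt's improvement of the Minkowski–Hlawka theorem [12]. Yuan and Zhu [14] recently obtained an analogous linear gain in the Gilbert–Varshamov bound for linear codes over a fixed field.

Here both the field and the weight set are arbitrary. The main step is therefore a version of Odlyzko's theorem on spans of random $\pm1$ vectors [9] that is uniform in the alphabet and in $p$ (Proposition 7). It rests on the sum-product principle that a set has few additively correlated dilates, for which see Bourgain [6] and Petridis [10].

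The upper bounds in Theorem 2 use the random construction of [2], with estimates made uniform in $k$.

## 2. Proof of Theorem 1(c)

**Lemma 3.** Let $G$ be a finite abelian group. Let $u\ge1$ and $d\ge0$ be integers with
$$u^k+kd\,u^{k-1}>|G|.$$
Then every $x\in G^k$ satisfies $\sum_i v_ix_i=0$ for some nonzero $v\in\mathbb Z^k$ with $-(u-1)\le v_i\le u-1+d$ for all $i$.

*Proof.* Let $Q=\{0,\dots,u-1\}^k$. Take a lattice path $z_0,\dots,z_{kd}$ from $(0,\dots,0)$ to $(d,\dots,d)$ in which each step increases one coordinate by $1$. Put $T=\bigcup_t(z_t+Q)$.

If step $t$ increases coordinate $i$, then the $u^{k-1}$ points of $z_t+Q$ with largest $i$-th coordinate lie in no earlier cube. Hence $|T|\ge u^k+kd\,u^{k-1}>|G|$.

So there are distinct $y,y'\in T$ with $\sum y_ix_i=\sum y_i'x_i$. Label them so that $y\in z_t+Q$ and $y'\in z_{t'}+Q$ with $t\ge t'$. All coordinates of $z_t-z_{t'}$ lie in $[0,d]$, so $v=y-y'$ is as required. ∎

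To prove (c), set
$$r=2+\frac1{k-1},\qquad a=(p/r)^{1/k},\qquad m=\lfloor ra\rfloor=\lfloor\gamma_kp^{1/k}\rfloor\ge1.$$
If $m\ge p$, take $A=\mathbb F_p^*$, for which $D_A(\mathbb F_p)=2$.

Otherwise let $u=\lfloor a\rfloor+1$ and $d=m+2-2u$. Since $r>2$, we have $d=m-2\lfloor a\rfloor\ge0$. Since $m>ra-1$ and $u\le a+1$,
$$u-a+d=m+2-u-a>(r-2)a=\frac a{k-1}.$$
Using $u>a$ and convexity, we get
$$u^k+kd\,u^{k-1}\ge a^k+ka^{k-1}(u-a+d)>a^k\Bigl(1+\frac k{k-1}\Bigr)=ra^k=p.$$
The interval $[-(u-1),u-1+d]$ contains exactly $m$ nonzero integers, each of absolute value at most $m<p$. By Lemma 3, their residues form a set $A\subseteq\mathbb F_p^*$ with $D_A(\mathbb F_p)\le k$. ∎

## 3. Blocking sets and the proof of Theorem 1(b)

For a nonempty $A\subseteq\mathbb F_p^*$, put
$$S=A\cup\{0\},\qquad n=|S|\ge2.$$
Let $B$ be the set of points of the projective space $\mathrm{PG}(k-1,p)$ represented by nonzero vectors of $S^k$. Thus $|B|<n^k$.

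A point set is *blocking* if it meets every hyperplane. By definition, $D_A(\mathbb F_p)\le k$ if and only if $B$ is blocking. We use two standard facts.

**(F1)** A $d$-dimensional linear subspace of $\mathbb F_p^k$ contains at most $n^d$ vectors of $S^k$. Indeed, it projects injectively onto some $d$ coordinates.

**(F2)** A blocking set in $\mathrm{PG}(d,p)$, $d\ge1$, has at least $p+1$ points. Indeed, if it has $t$ points, their orthogonal complements cover $\mathbb F_p^{d+1}$. So $t(p^d-1)\ge p^{d+1}-1$, which forces $t>p$.

**Blokhuis's theorem [5].** For an odd prime $p$, a blocking set in $\mathrm{PG}(2,p)$ that contains no line has at least $3(p+1)/2$ points.

The extension to higher dimension is known (see Heim [7]). We include a short proof.

**Lemma 4.** Let $p$ be an odd prime and $d\ge2$. A blocking set $E\subseteq\mathrm{PG}(d,p)$ with $|E|<3(p+1)/2$ contains a line.

*Proof.* We use induction on $d$, the case $d=2$ being Blokhuis's theorem. Let $d\ge3$, and suppose that $E$ contains no line. Note that the image of $E$ in the quotient by a subspace disjoint from $E$ is again blocking.

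Take the quotient by a point outside $E$. By induction the image of $E$ contains a line. Hence some plane $\Pi$ contains at least $p+1$ points of $E$. By Blokhuis's theorem, some line $\ell\subset\Pi$ misses $E$.

The quotient by $\ell$ is a $\mathrm{PG}(d-2,p)$, in which $E\cap\Pi$ becomes a single point. The image of $E$ therefore has at most $|E|-p<p+1$ points. This contradicts (F2). ∎

*Proof of Theorem 1(b).* Let $k\ge3$ and let $B$ be blocking. If $p=2$, then $n^k\ge8$, which suffices. Let $p$ be odd. If $B$ contains no line, Lemma 4 gives $n^k>|B|\ge3(p+1)/2$. If $B$ contains a line, (F1) gives $n^2>p+1$, and so $n^k\ge2n^2>2(p+1)$. ∎

## 4. The span of random vectors over an arbitrary alphabet

We use two published results.

**Pollard's theorem [11].** Let $X,Y\subseteq\mathbb F_p$, and let $r(z)$ be the number of pairs $(x,y)\in X\times Y$ with $x+y=z$. For every integer $1\le t\le\min(|X|,|Y|)$,
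$$\sum_z\min(r(z),t)\ge t\min(p,|X|+|Y|-t).$$

**The Stevens–de Zeeuw bound [13, Theorem 4, with two equal factors].** There are absolute constants $0<c_0\le1\le C_0$ with the following property. Let $S\subseteq\mathbb F_p$ have $n$ elements, and suppose $L\ge n$ and $nL\le c_0p^2$. Then any $L$ lines in $\mathbb F_p^2$ have at most
$$C_0\bigl(n^{5/4}L^{3/4}+L\bigr)$$
incidences with $S\times S$.

Throughout this section, $S\subseteq\mathbb F_p$ is any set whose size $n$ satisfies
$$n\ge2,\qquad n^2\le c_0p.\tag{2}$$
Put $\theta=7/9$ and $K=2C_0$. Call $\alpha\in\mathbb F_p^j$ *mixed* if it has at least two nonzero coordinates. Define
$$\rho(\alpha)=\Pr(\alpha_1s_1+\dots+\alpha_js_j\in S),$$
where $s_1,\dots,s_j$ are independent and uniform in $S$.

**Lemma 5.** Every mixed $\alpha$ satisfies $\rho(\alpha)\le\theta$.

*Proof.* Condition on all the variables except two that have nonzero coefficients. The conditional probability is $n^{-2}\sum_{z\in S}r(z)$, where $r$ is the representation function of two sets of size $n$.

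Let $t=\lfloor n/2\rfloor$. By (2) we have $2n\le p$, so Pollard's theorem gives
$$\sum_{z\in S}r(z)\le tn+\sum_{z\in\mathbb F_p}\bigl(r(z)-\min(r(z),t)\bigr)\le tn+n^2-t(2n-t)=n^2-t(n-t).$$
Finally, $t(n-t)=\lfloor n^2/4\rfloor\ge2n^2/9$ for all $n\ge2$. ∎

**Lemma 6.** If $\tau\ge K/n$, then at most $(K/\tau)^{4j}$ mixed vectors $\alpha\in\mathbb F_p^j$ satisfy $\rho(\alpha)\ge\tau$.

*Proof.* Call $\xi\in\mathbb F_p$ (possibly zero) *rich* if there is an $n$-element set $Z_\xi\subseteq\mathbb F_p$ such that
$$|\{(s,z)\in S\times Z_\xi:\xi s+z\in S\}|\ge\tau n^2.$$

Suppose that $\alpha$ is mixed and $\rho(\alpha)\ge\tau$. We claim that every coordinate $\alpha_i$ is rich. Choose $l\ne i$ with $\alpha_l\ne0$. Fix the variables other than $s_i,s_l$ so that the conditional probability is at least $\tau$. Then a translate of $\alpha_lS$ serves as $Z_{\alpha_i}$, which proves the claim.

It remains to show that the number $R$ of rich elements is at most $(K/\tau)^4$. Assume $R\ge1$, and consider the lines $y=\xi x+z$ with $\xi$ rich and $z\in Z_\xi$. These are $L=nR\ge n$ distinct lines, and $nL\le n^2p\le c_0p^2$. Counting their incidences with $S\times S$ gives
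$$\tau n^2R\le C_0\bigl(n^2R^{3/4}+nR\bigr).$$
Since $\tau\ge2C_0/n$, the term $C_0nR$ is at most half the left side. Hence $R^{1/4}\le2C_0/\tau=K/\tau$. ∎

Call a tuple $(v_1,\dots,v_j)$ of vectors in $S^k$ *good* if the vectors are linearly independent and $\sum\alpha_iv_i\notin S^k$ for every mixed $\alpha$.

**Proposition 7.** There is an absolute constant $0<\kappa\le1/8$ with the following property. If $S$ satisfies (2) and $1\le j\le\kappa k$, then a uniformly random tuple in $(S^k)^j$ fails to be good with probability at most $4(4/5)^k$.

*Proof.* Assume $j\le k/8$, and put $M=(K/\theta)^8$. Let $V$ be the $k\times j$ matrix with columns $v_1,\dots,v_j$. Its rows are independent and uniform in $S^j$. Hence $\Pr(V\alpha\in S^k)=\rho(\alpha)^k$ for each fixed $\alpha$.

Let $\tau_0=\min(\theta,K/n)$. Call a mixed $\alpha$ *heavy* if $\rho(\alpha)>\tau_0$, and *light* otherwise. If the tuple is not good, then one of the following three events occurs.

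*(i) The columns of $V$ are dependent.* Expose the columns one at a time. By (F1), this event has probability at most
$$\sum_{i=1}^jn^{i-1-k}\le2^{j-k}\le M^j\theta^k.$$

*(ii) $V\alpha\in S^k$ for some heavy $\alpha$.* List the values of $\rho$ on the heavy vectors, with multiplicity, as $\rho_1\ge\rho_2\ge\cdots$. Lemma 5 gives $\rho_t\le\theta$, so heaviness forces $\rho_t>K/n$. Lemma 6 now gives $t\le(K/\rho_t)^{4j}$, that is, $\rho_t^{8j}\le K^{8j}t^{-2}$. The probability of this event is therefore at most
$$\sum_t\rho_t^k\le\theta^{k-8j}K^{8j}\sum_{t\ge1}t^{-2}\le2M^j\theta^k.$$

*(iii) $V$ has rank $j$, and $V\alpha\in S^k$ for some light $\alpha$.* In this case some set $J$ of $j$ rows forms an invertible matrix $V_J$. Fix $J$ and condition on an invertible value of $V_J$. Exactly $n^j$ vectors $\alpha$ satisfy $V_J\alpha\in S^j$. For each light one, the remaining $k-j$ coordinates of $V\alpha$ all lie in $S$ with conditional probability $\rho(\alpha)^{k-j}\le\tau_0^{k-j}$. Summing over $J$, the probability of this event is at most
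$$\binom kj(n\tau_0)^j\tau_0^{k-2j}\le\binom kjK^j\theta^{k-2j}\le\binom kjM^j\theta^k.$$

The three bounds add up to at most
$$4\binom kjM^j\theta^k\le4(eMk/j)^j\theta^k.$$
The function $y\mapsto(eM/y)^y$ is increasing on $(0,1]$ and tends to $1$ as $y\to0$. Choose $0<\kappa\le1/8$ with $(eM/\kappa)^\kappa\le36/35$. For $j\le\kappa k$, the total is then at most $4\bigl(\frac{36}{35}\cdot\frac79\bigr)^k=4(4/5)^k$. ∎

## 5. A sieve and the proof of Theorem 1(a)

Let $S$, $n$ and $B$ be as in Section 3. Call $I\subseteq B$ *closed* if its points are linearly independent and its span contains no other point of $B$. The empty set is closed.

For $X\subseteq B$, let $a_j(X)$ be the number of independent $j$-element subsets of $X$. Let $b_j(X)$ be the number of closed $j$-element subsets of $X$.

**Lemma 8.** For every $X\subseteq B$ and every odd $m\ge1$,
$$\mathbf 1_{X=\emptyset}\ \ge\sum_{\substack{0\le j\le m\\ j\text{ even}}}b_j(X)-\sum_{\substack{0\le j\le m\\ j\text{ odd}}}a_j(X).$$

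*Proof.* If $X=\emptyset$, both sides equal $1$. Otherwise fix $P\in X$, and consider the injective map $I\mapsto I\triangle\{P\}$.

Let $I\subseteq X$ be closed and of even size at most $m-1$. Its image has odd size at most $m$. The image is also independent. This is clear if $P\in I$. If $P\notin I$, then $P$ lies outside the span of $I$ because $I$ is closed. Hence the right side is at most $0$. ∎

*Proof of Theorem 1(a).* Suppose that $B$ is blocking. Put
$$\lambda=n^k/p,\qquad h=\kappa k/10,\qquad c=\min(\kappa/10,\ c_0/2).$$
We must show that $\lambda\ge ck$.

If $n^2>c_0p$, then $\lambda\ge2^{k-2}c_0\ge ck$. If $h<1$, then (F2) gives $\lambda>1>ck$. So we may assume that (2) holds and that $h\ge1$. We suppose that $\lambda\le h$ and derive a contradiction.

Let $\eta=4(4/5)^k$, and choose a representative in $S^k$ for each point of $B$. Consider an ordered $j$-tuple of points of $B$ whose representatives form a good tuple. Its points are independent. Any vector of $S^k$ in their span is a multiple of one representative. So the tuple is an ordering of a closed set. Proposition 7 therefore gives
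$$j!\,b_j(B)\ge|B|^j-\eta n^{kj}\qquad(0\le j\le\kappa k).$$
Trivially, $j!\,a_j(B)\le|B|^j$ for all $j$.

Choose $x\in\mathbb F_p^k$ uniformly at random, and let $X$ be the set of points of $B$ orthogonal to $x$. An independent $j$-element subset of $B$ lies in $X$ with probability exactly $p^{-j}$.

Let $m$ be the odd integer with $m-1\le\kappa k<m+1$, and put $\mu=|B|/p\le\lambda$. Taking expectations in Lemma 8, and then applying Taylor's theorem to $e^{-\mu}$, we obtain
$$\Pr(X=\emptyset)\ \ge\ \sum_{j=0}^m\frac{(-\mu)^j}{j!}-\eta e^\lambda\ \ge\ e^{-h}-\frac{h^{m+1}}{(m+1)!}-\eta e^h.$$
Since $m+1>10h$,
$$\frac{h^{m+1}}{(m+1)!}\le\Bigl(\frac{eh}{m+1}\Bigr)^{m+1}\le\Bigl(\frac e{10}\Bigr)^{m+1}\le e^{-10h}.$$
Since $h\le k/80$ and $\log(5/4)>11/80$, we also have $\eta e^h\le4e^{-10h}$. As $h\ge1$, it follows that
$$\Pr(X=\emptyset)\ge e^{-h}-5e^{-10h}>0.$$
So some $x$ is orthogonal to no point of $B$, which contradicts the assumption that $B$ is blocking. Hence $\lambda>h\ge ck$. ∎

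## 6. Growing $k$: proof of Theorem 2

The next proposition is the random construction of [2]. It is remarked in [3] that this construction extends to growing $k$. We prove the explicit form that we need. Adding the weights $\pm1$ disposes of the sequences that have permutation symmetries.

**Proposition 9.** If $k\ge2$ and $p^{1/k}\ge8k^3\log p$, then $f(p,k)\le(2kp\log p)^{1/k}+3$.

*Proof.* Put $\nu=2k\log p$ and $m=(\nu p)^{1/k}$. The hypothesis gives $4k^2\nu\le m\le p$. Form a random set $R\subseteq\mathbb F_p$ by including each element independently with probability $q=m/p$. Let $S=R\cup\{0,1,-1\}$.

We need only consider those $x\in\mathbb F_p^k$ that are orthogonal to no nonzero vector of $\{0,\pm1\}^k$. Such an $x$ has distinct nonzero coordinates with nonzero sum. Consequently, no nontrivial permutation of its coordinates produces a multiple of $x$. Indeed, comparing sums would force the multiplier to be $1$, contradicting distinctness.

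Fix such an $x$, and let $W$ be the set of vectors in $x^\perp$ with distinct coordinates. For $v\in W$, let $E_v$ be the event $v\in R^k$. Janson's inequality [1, Chapter 8] states that
$$\Pr(\text{no }E_v\text{ occurs})\le e^{-\mu+\Delta/2}.$$
Here $\mu=\sum_v\Pr(E_v)$, and $\Delta$ is the sum of $\Pr(E_v\cap E_w)$ over ordered pairs $v\ne w$ whose sets of entries intersect.

Since the coordinates of $x$ have nonzero sum, none of the hyperplanes $v_i=v_l$ equals $x^\perp$. Hence
$$\mu\ge\Bigl(p^{k-1}-\binom k2p^{k-2}\Bigr)q^k\ge\frac78\nu.$$

We claim that, for $1\le j\le k$, at most $\binom kj^2j!\,p^{2k-j-2}$ ordered pairs $v\ne w$ in $W$ share exactly $j$ entries.

- For $j<k$, there are at most $p^{k-1}$ choices for $v$, and $\binom kj^2j!$ ways to choose and place the common entries. Since all $x_i\ne0$, there are then at most $p^{k-j-1}$ ways to complete $w$.
- For $j=k$, the vector $w$ is a nontrivial permutation of $v$. For each such permutation, $v$ satisfies two independent linear equations, which leaves at most $p^{k-2}$ choices.

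Therefore
$$\Delta\le\nu^2\sum_{j=1}^k\binom kj^2j!\,m^{-j}\le\nu^2\bigl(e^{k^2/m}-1\bigr)\le\frac{2\nu^2k^2}m\le\frac\nu2.$$
The probability that no $E_v$ occurs is thus at most $e^{-5\nu/8}=p^{-5k/4}$. By a union bound, the probability that this happens for some $x$ is at most $p^{-k/4}<1/2$.

A binomial distribution has a median that is at most the ceiling of its mean [8]. So $|R|\le m+1$ with probability at least $1/2$. Some outcome therefore gives a set $A=S\setminus\{0\}$ with $|A|\le m+3$ and $D_A(\mathbb F_p)\le k$. ∎

*Proof of Theorem 2.* In the stated range, $p^{1/k}\ge(\log p)^5\ge8k^3\log p$ for large $p$. Theorem 1(a) and Proposition 9 give
$$\exp\Bigl(\frac{\log(ck)}k\Bigr)-\frac1{p^{1/k}}\ \le\ \frac{f(p,k)}{p^{1/k}}\ \le\ \exp\Bigl(\frac{\log(2k)+\log\log p}k\Bigr)+\frac3{p^{1/k}}.$$
Here $k\to\infty$, $p^{-1/k}\le k^{-3}$ and $\log\log p\le\varepsilon^{-1}\log k$. Expanding the exponentials proves the first assertion.

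For the second, let $k$ be large and use Bertrand's postulate to choose a prime $p\in[k^{6k},2k^{6k}]$. Proposition 9 applies. With $m=(2kp\log p)^{1/k}\ge k^6$, it gives
$$(f(p,k)+1)^k\le(m+4)^k\le e^{4k/m}\cdot2kp\log p=O(k^2\log k)\,p.\qquad∎$$

## 7. Remarks

**Other groups.** The calculation in Section 2 does not use primality. It gives $f_G(k)\le\gamma_k|G|^{1/k}$ for every finite abelian group with $\exp G>\gamma_k|G|^{1/k}$.

Section 5 applies to $G=\mathbb F_p^s$. One chooses $x$ uniformly in $G^k$, and the probability $p^{-j}$ becomes $|G|^{-j}$. Thus $D_A(G)\le k$ and $(|A|+1)^2\le c_0p$ together imply $(|A|+1)^k\ge ck|G|$.

**What remains open.** We do not determine the limit of $f(p,k)/p^{1/k}$ for any fixed $k$, nor show that it exists. We also do not know whether $\liminf_{p\to\infty}f(p,k)/p^{1/k}$ stays bounded away from $1$ as $k\to\infty$. The only case of conjecture (1) not settled here is $k=2$.

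## References

1. N. Alon and J. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
2. N. Balachandran and E. Mazumdar, The weighted Davenport constant of a group and a related extremal problem, *Electron. J. Combin.* 26(4) (2019), P4.51. We refer to the version arXiv:1807.04112.
3. N. Balachandran and E. Mazumdar, The weighted Davenport constant of a group and a related extremal problem II, *European J. Combin.* (2023), 103691. We refer to the version arXiv:1912.07509.
4. T. Banakh and V. Gavrylkiv, Difference bases in cyclic groups, *J. Algebra Appl.* 18 (2019), 1950081.
5. A. Blokhuis, On the size of a blocking set in $\mathrm{PG}(2,p)$, *Combinatorica* 14 (1994), 111–114.
6. J. Bourgain, Multilinear exponential sums in prime fields under optimal entropy condition on the sources, *Geom. Funct. Anal.* 18 (2009), 1477–1502.
7. U. Heim, Proper blocking sets in projective spaces, *Discrete Math.* 174 (1997), 167–176.
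8. R. Kaas and J. M. Buhrman, Mean, median and mode in binomial distributions, *Statist. Neerlandica* 34 (1980), 13–18.
9. A. M. Odlyzko, On subspaces spanned by random selections of $\pm1$ vectors, *J. Combin. Theory Ser. A* 47 (1988), 124–133.
10. G. Petridis, Products of differences in prime order finite fields, arXiv:1602.02142.
11. J. M. Pollard, A generalisation of the theorem of Cauchy and Davenport, *J. London Math. Soc.* (2) 8 (1974), 460–462.
12. W. M. Schmidt, The measure of the set of admissible lattices, *Proc. Amer. Math. Soc.* 9 (1958), 390–403; On the Minkowski–Hlawka theorem, *Illinois J. Math.* 7 (1963), 18–23.
13. S. Stevens and F. de Zeeuw, An improved point-line incidence bound over arbitrary fields, *Bull. London Math. Soc.* 49 (2017), 842–858; arXiv:1609.06284.
14. C. Yuan and R. Zhu, A $\Theta(n)$-multiplicative improvement of the Gilbert–Varshamov bound for linear and quantum codes, arXiv:2611.16447.
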